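\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cs}{C$^*$-algebra}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Corona Factorization without divisibility]{The Corona Factorization Property in real rank zero: a proof without divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortega, Perera and R\o rdam proved that the Corona Factorization Property of a $\sigma$-unital \Cs{} of real rank zero is detected by its monoid of projections, and that in its presence a full projection with a properly infinite multiple is properly infinite. We give short proofs of both statements. The hard step is to split an element $u$ of a refinement monoid, with $nu$ properly infinite, as $s+t$ with $ns$ and $nt$ properly infinite. We do this by one induction, directly from the refinement axiom, with no divisibility theory and no reduction to simple monoids.
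\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Work on absorbing extensions by Elliott and Kucerovsky, \cite{EK}, and by Kucerovsky and Ng, \cite{KN}, singled out a condition now called the Corona Factorization Property (CFP). It asks of a \Cs{} $A$ that all full projections in the multiplier algebra $\cM(A\otimes\cK)$ be properly infinite.

Weak as it is, this condition rules out some striking behaviour. R\o rdam's simple \Cs{} with a finite and an infinite projection, \cite{Ro}, is built from an algebra without the CFP, whereas Zhang found that a simple \Cs{} of real rank zero with the CFP must be stably finite or purely infinite (see \cite[Corollary~5.16]{OPR}). According to a recent preprint of An, Gong and Liu, \cite{AGL}, real rank zero alone does not force this dichotomy.

The main result of Ortega, Perera and R\o rdam in \cite{OPR} concerns a $\sigma$-unital \Cs{} $A$ of real rank zero, and it has two parts. First, $A$ has the CFP exactly when its projection monoid $\V(A)$ satisfies a comparison condition, the CFP for monoids. Second, in that case a full projection is properly infinite as soon as one of its multiples is. We reprove both parts (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:proj}), along with the theorems on refinement monoids that underlie the second (Theorems~\ref{thm:split} and~\ref{thm:infinite}).

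Most of the effort in \cite{OPR} goes into the splitting theorem stated in our abstract, which is reached in four stages over Sections~2--4 of that paper. Order units are shown to be weakly divisible, using \cite[Theorem~6.7]{AGPS}. Together with $0$, they are shown to form a simple refinement monoid. An approximate division theorem for simple refinement monoids is then imported. Finally, an induction over the $n$ copies of $u$ keeps two elements infinite at once. We know of no other proof. Later work describes the CFP through the Cuntz semigroup, \cite{OPR2,RR}, but for abstract Cuntz semigroups the CFP does not imply the dichotomy, \cite{BoPe}.

We keep the idea, from \cite[Proposition~4.2]{OPR}, of treating one copy of $u$ at a time, and we discard the first three stages. (Their results are not needed, and are not reproved.) In their place we use a special case of an approximate cancellation lemma of Wehrung, \cite[Lemma~1.11]{W1}, which we prove in a few lines. The new point is that this lemma lets $s$ grow so slowly that only one infinite element has to be tracked; the inequality $ns\le kt$, at the $k$th step, takes care of the other.

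For the first part we retain the strategy of \cite{OPR}, which is to compare strict sums of projections block by block. We reduce it to a single criterion for such a sum to dominate the unit. A direct norm estimate replaces the appeal to the stability theory of Hjelmborg and R\o rdam, \cite{HR}, and the vanishing of $K_0(\cM(A\otimes\cK))$ is not used.

Section~1 collects definitions and the standard facts that we quote. Section~2 proves the splitting theorem, and Section~3 proves the results about the CFP. Numbered references to \cite{OPR} are to its arXiv version of April 2009.

\section{Preliminaries}

Our monoids are abelian and \emph{conical}, that is, $x+y=0$ forces $x=y=0$. We write $x\le y$ if $x+z=y$ for some $z$. A non-zero element $u$ is \emph{properly infinite} if $2u\le u$, and it is an \emph{order unit} if each element lies below a multiple of $u$.

In a \emph{refinement monoid}, every equation $a_1+a_2=b_1+b_2$ admits elements $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$. Refining an equation $x+z=a+b$ gives \emph{Riesz decomposition}: if $x\le a+b$, then $x=a'+b'$ with $a'\le a$ and $b'\le b$.

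\begin{defi}[{\cite[Section~5]{OPR}}]
Let $M$ be a monoid. An increasing sequence $\{x_n\}$ in $M$ is \emph{full} if each element of $M$ lies below a multiple of some $x_n$. Consider, for $m\in\N$ and sequences $\{x_n\}$, $\{y_n\}$ in $M$, the implication
\[
x_n\le my_n \text{ for all } n \quad\Longrightarrow\quad x_1\le y_1+\cdots+y_k \text{ for some } k.
\]
We say that $M$ has the \emph{CFP} if this holds whenever $\{x_n\}$ is full, and the \emph{strong CFP} if it holds whenever $\{x_n\}$ is constant.
\end{defi}

For a non-zero \Cs{} $A$, put $B=A\otimes\cK$. The Murray--von Neumann classes $[p]$ of projections in $B$ form the monoid $\V(A)$ under direct sum, and $[p]\le[q]$ means $p\precsim q$. A projection is properly infinite when its class is. We quote the following standard facts.
\begin{itemize}
\item[(a)] A projection $q$ in a \Cs{} lies in the closed ideal generated by a projection $p$ if and only if $q\precsim p\oplus\cdots\oplus p$ for some number of summands. In particular, full projections in $B$ give order units in $\V(A)$.
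\item[(b)] Real rank zero passes to $A\otimes\cK$ and to hereditary subalgebras. A $\sigma$-unital \Cs{} of real rank zero has an increasing sequence of projections as an approximate unit, \cite{BP}.
\item[(c)] If $A$ has real rank zero, then $\V(A)$ is a refinement monoid, \cite{AP,Zh}.
\end{itemize}

Fix isometries $S_1,S_2,\dots$ in $\cM(B)$ with $\sum_i S_iS_i^*=1$ strictly, and note that $\|bS_i\|\to0$ for each $b\in B$. The $m$-fold direct sum of a projection $P\in\cM(B)$ is represented by $P^{(m)}=\sum_{i=1}^m S_iPS_i^*$. By (a), $P$ is full if and only if $1\precsim P^{(m)}$ for some $m$. If such a $P$ is properly infinite, then $1\precsim P^{(m)}\precsim P$. Conversely, $1\precsim P$ gives $P^{(2)}\le 1\precsim P$. Thus $A$ has the CFP if and only if
\begin{equation}\label{eq:A}
1\precsim P^{(m)}\quad\Longrightarrow\quad 1\precsim P
\end{equation}
for all projections $P\in\cM(B)$ and all $m\in\N$.

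\section{Elements with a properly infinite multiple}

The lemma below says that if $b+c$ dominates a properly infinite element above $c$, then an arbitrarily small fraction of $c$ will do in place of $c$. It is a special case of \cite[Lemma~1.11]{W1}; see also \cite[Lemma~3.3]{W2}.

\begin{lem}\label{lem:thin}
Let $b,c,e$ be elements of a refinement monoid with $2e\le e$ and $c\le e\le b+c$. For every $N\in\N$ there is $d$ such that
\[
Nd\le c\qquad\text{and}\qquad e\le b+d.
\]
\end{lem}

\begin{proof}
It suffices to treat $N=2$. Indeed, the resulting $d$ satisfies the hypotheses in place of $c$, so $j$ repetitions settle all $N\le 2^j$.

As $e+c\le 2e\le b+c$, we can write $e+(c+r)=b+c$ and refine:
\[
\begin{array}{c|cc}
 & b & c\\ \hline
e & b_1 & c_1\\
c+r & b_2 & c_2
\end{array}
\]
Now $c_1\le c\le b_2+c_2$, so $c_1=x+d$ with $x\le b_2$ and $d\le c_2$. Hence $2d\le c_1+c_2=c$ and $e=b_1+x+d\le b+d$.
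\end{proof}

\begin{theor}[cf.\ {\cite[Theorem~4.3]{OPR}}]\label{thm:split}
Let $u$ be an element of a refinement monoid such that $nu$ is properly infinite. Then $u=s+t$ with $nu\le ns$ and $nu\le nt$. In particular, $ns$ and $nt$ are properly infinite, and $s$ and $t$ are order units if $u$ is.
\end{theor}

\begin{proof}
Put $e=nu$. For $k=0,1,\dots,n$ we find a decomposition $u=s+t$ such that
\begin{equation}\label{eq:ind}
e\le ks+(n-k)u\qquad\text{and}\qquad ns\le kt.
\end{equation}
For $k=0$, take $s=0$ and $t=u$.

Suppose that \eqref{eq:ind} holds for some $k<n$. Writing one copy of $u$ as $s+t$ turns the first inequality into
\[
e\le b+t,\qquad\text{where } b=(k+1)s+(n-k-1)u.
\]
Since $t\le e$, Lemma~\ref{lem:thin} gives $d$ with $(n+k+1)d\le t$ and $e\le b+d$. Write $t=d+t'$ with $(n+k)d\le t'$, and put $s'=s+d$. Then $u=s'+t'$, and
\begin{align*}
e&\le b+d\le (k+1)s'+(n-k-1)u,\\
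ns'&\le kt+nd=kt'+(n+k)d\le (k+1)t'.
\end{align*}
This is \eqref{eq:ind} for $k+1$.

For $k=n$ we obtain $e\le ns\le nt$. Both $ns$ and $nt$ also lie below $e$, so they are properly infinite because $e$ is. The last assertion follows from $u\le ns\le nt$.
\end{proof}

\begin{corol}\label{cor:seq}
For $u$ and $n$ as in Theorem~\ref{thm:split}, there are elements $t_1,t_2,\dots$ such that $t_1+\cdots+t_k\le u$ and $nu\le nt_k$ for all $k$.
\end{corol}

\begin{proof}
Put $s_0=u$, and apply the theorem repeatedly to write $s_{k-1}=s_k+t_k$, where $ns_k$ and $nt_k$ are properly infinite and dominate $ns_{k-1}$. Then $u=t_1+\cdots+t_k+s_k$ and $nu\le ns_{k-1}\le nt_k$.
\end{proof}

\section{The Corona Factorization Property}

We first bring the CFP for monoids into the same form as \eqref{eq:A}.

\begin{defi}
A sequence $\{y_n\}$ in a monoid $M$ is \emph{exhaustive} if for all $x\in M$ and $k\in\N$ there is $l\ge k$ with $x\le y_k+\cdots+y_l$.
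\end{defi}

\noindent
Given any $x_1,x_2,\dots$ in $M$, each tail of an exhaustive sequence can be cut into consecutive finite blocks so that the sum of the $j$th block dominates $x_j$.

\begin{lem}\label{lem:monoid}
A monoid $M$ that contains a full sequence has the CFP if and only if
\begin{equation}\label{eq:M}
\{my_n\}\text{ is exhaustive}\quad\Longrightarrow\quad\{y_n\}\text{ is exhaustive}
\end{equation}
for all sequences $\{y_n\}$ in $M$ and all $m\in\N$.
\end{lem}

\begin{proof}
A full sequence $\{x_n\}$ is exhaustive, because $rx_j\le x_{i+1}+\cdots+x_{i+r}$ for $i\ge j$. If $x_n\le my_n$ for all $n$, then $\{my_n\}$ is exhaustive too, and \eqref{eq:M} gives $x_1\le y_1+\cdots+y_k$ for some $k$.

Conversely, assume the CFP, let $\{my_n\}$ be exhaustive, and fix $x$ and $k$. Adding $x$ to each term of a full sequence gives a full sequence $\{x_j\}$ with $x\le x_1$. Cut $y_k,y_{k+1},\dots$ into consecutive blocks whose sums $z_j$ satisfy $x_j\le mz_j$. By the CFP, $x\le z_1+\cdots+z_r=y_k+\cdots+y_l$ for some $r$ and $l$.
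\end{proof}

In the next lemma and theorem we assume that $B=A\otimes\cK$ has an increasing sequence of projections $\{f_n\}$ as an approximate unit. By (b), this covers all $\sigma$-unital $A$ of real rank zero. A \emph{strict sum} will mean a strictly convergent sum of pairwise orthogonal projections in $B$. For instance, $1=\sum_n e_n$, where $e_n=f_n-f_{n-1}$ and $f_0=0$. The lemma takes over the role of \cite[Lemmas~5.6 and~5.7]{OPR}.

\begin{lem}\label{lem:sum}
A strict sum $P=\sum_n p_n$ satisfies $1\precsim P$ if and only if $\{[p_n]\}$ is exhaustive in $\V(A)$.
\end{lem}

\begin{proof}
Suppose that $\{[p_n]\}$ is exhaustive. Cut $\{p_n\}$ into consecutive blocks with sums $r_j$ so that there are $v_j\in B$ with $v_j^*v_j=e_j$ and $v_jv_j^*\le r_j$. For $b\in B$ and any finite range of indices,
\[
\Big\|\sum v_jb\Big\|=\Big\|\sum e_jb\Big\|,\qquad
\Big\|\sum bv_j\Big\|\le\Big\|\sum br_j\Big\|.
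\]
Hence $\sum_j v_j$ converges strictly, to an isometry $W$ with $PW=W$.

Conversely, let $W\in\cM(B)$ be an isometry with $PW=W$, let $q\in B$ be a projection, and let $k\in\N$. Put $P_l=p_1+\cdots+p_l$ and $P_0=0$. As $P_{k-1}W\in B$, there is $i$ with $\|P_{k-1}WS_i\|<1/2$. The element $w=WS_iq$ belongs to $B$ and satisfies $w^*w=q$ and $Pw=w$, so $\|w-P_lw\|<1/2$ for some $l\ge k$. With $r=P_l-P_{k-1}$ we get
\[
\|q-w^*rw\|=\|w-rw\|^2<1.
\]
Thus $w^*rw$ is invertible in $qBq$, and $rw(w^*rw)^{-1/2}$ implements $q\precsim r=p_k+\cdots+p_l$.
\end{proof}

\begin{theor}[cf.\ {\cite[Theorem~5.8]{OPR}}]\label{thm:equiv}
Let $A$ be a \Cs{} whose stabilization has a countable approximate unit of projections. If $A$ has the CFP, then so does $\V(A)$. The converse holds if $A$ has real rank zero.
\end{theor}

\begin{proof}
Lemma~\ref{lem:sum} with $P=1$ shows that $\{[f_n]\}$ is a full sequence, so Lemma~\ref{lem:monoid} applies to $\V(A)$. If $P=\sum_n p_n$ is a strict sum, then so is $P^{(m)}=\sum_n p_n^{(m)}$, and $[p_n^{(m)}]=m[p_n]$. By Lemma~\ref{lem:sum}, therefore, \eqref{eq:A} holds for $P$ if and only if \eqref{eq:M} holds for $y_n=[p_n]$.

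Every sequence $y_n=[q_n]$ in $\V(A)$ arises in this way, namely from $P=\sum_n S_nq_nS_n^*$. This proves the first assertion.

For the second, it suffices to see that in real rank zero every projection $P\in\cM(B)$ is a strict sum. The hereditary subalgebra $PBP$ has the countable approximate unit $\{Pf_nP\}$, so by (b) it has an increasing approximate unit of projections $\{g_n\}$. For $b\in B$,
\[
\|(P-g_n)b\|^2=\|(P-g_n)\,Pbb^*P\,(P-g_n)\|\to0.
\]
Hence $P=\sum_n(g_n-g_{n-1})$ strictly, where $g_0=0$.
\end{proof}

We now combine the CFP with Section~2.

\begin{theor}[cf.\ {\cite[Theorem~5.14]{OPR}}]\label{thm:infinite}
Let $M$ be a refinement monoid, and let $u\in M$ have a properly infinite multiple $nu$. If $M$ has the strong CFP, or if $M$ has the CFP and $u$ is an order unit, then $u$ is properly infinite.
\end{theor}

\begin{proof}
Take $t_1,t_2,\dots$ from Corollary~\ref{cor:seq}. Then $2u\le 2nu\le nu\le nt_j$ for all $j$. The constant sequence $2u$ is full when $u$ is an order unit, so either hypothesis gives $k$ with $2u\le t_1+\cdots+t_k\le u$.
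\end{proof}

\begin{corol}[cf.\ {\cite[Corollary~5.15]{OPR}}]\label{cor:proj}
Let $A$ be a $\sigma$-unital \Cs{} of real rank zero, and let $p\in A\otimes\cK$ be a projection. Assume that either
\begin{enumerate}
\item $A$ has the CFP and $p$ is full, or
\item the ideals of $A$ are $\sigma$-unital and have the CFP.
\end{enumerate}
Then $p$ is properly infinite if and only if some multiple $p\oplus\cdots\oplus p$ is.
\end{corol}

\begin{proof}
Only the ``if'' part needs proof. In case (i), $\V(A)$ is a refinement monoid by (c), it has the CFP by Theorem~\ref{thm:equiv}, and $[p]$ is an order unit. So Theorem~\ref{thm:infinite} applies. In case (ii), apply (i) to the ideal $I$ of $A$ for which $p$ is full in $I\otimes\cK$.
\end{proof}

For completeness we add the description of the strong CFP. It is not used above, and the argument is essentially that of \cite[Proposition~5.12 and Theorem~5.13]{OPR}.

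\begin{prop}\label{prop:ideals}
Let $A$ be a \Cs{} of real rank zero whose ideals are $\sigma$-unital. Then $\V(A)$ has the strong CFP if and only if all ideals of $A$ have the CFP.
\end{prop}

\begin{proof}
For an ideal $I$, the monoid $\V(I)$ is a hereditary submonoid of $\V(A)$. It therefore inherits the strong CFP. This implies the CFP for $\V(I)$, and hence for $I$ by Theorem~\ref{thm:equiv}.

For the converse, observe that any $a,b\le y$ in $\V(A)$ have an upper bound below both $y$ and $a+b$. Indeed, write $y=a+r$ and $b=b_1+b_2$ with $b_1\le a$ and $b_2\le r$, and take $a+b_2$. Now let $0\ne x\le my_n$ for all $n$. For each $n$, write $x$ as a sum of $m$ elements below $y_n$. By the observation and induction, they have an upper bound $y_n'$ below both $y_n$ and $x$, and then $x\le my_n'$. Let $I$ be the ideal generated by $x$. Then $y_n'\in\V(I)$, and $x$ is an order unit in $\V(I)$. As $\V(I)$ has the CFP by Theorem~\ref{thm:equiv}, we get $x\le y_1'+\cdots+y_k'\le y_1+\cdots+y_k$ for some $k$.
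\end{proof}

\begin{rema}
In Corollary~\ref{cor:proj}(ii) and Proposition~\ref{prop:ideals} we require the ideals to be $\sigma$-unital, which is automatic for separable $A$. The corresponding statements in \cite{OPR} mention only that $A$ is $\sigma$-unital, but the proof of \cite[Theorem~5.13]{OPR} uses separability of the ideals. We make no claim about ideals that are not $\sigma$-unital.
\end{rema}

\begin{rema}
Both refinement and the CFP are needed in Theorem~\ref{thm:infinite}; see \cite[Proposition~5.17]{OPR} and the comment after it. The algebra of \cite[Theorem~B]{AGL} is simple, unital and of real rank zero, and it has a finite projection $p$ with $p\oplus p$ properly infinite. It thus shows that the CFP is needed in Corollary~\ref{cor:proj} as well.
\end{rema}

\end{document}
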